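\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ck}{{\mathcal C}}
\newcommand{\Lk}{{\mathcal L}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\Tk}{{\mathcal T}}
\newcommand{\Xt}{X_{\Tk}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Pisot family self-affine tilings: a short proof]{A short proof of the Pisot family theorem for self-affine tilings}
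\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Tk$ be a self-affine tiling whose expansion map $\phi$ is diagonalizable over $\C$, with eigenvalues that are algebraic conjugates of equal multiplicity. Lee and Solomyak proved that four properties are equivalent: the dynamical eigenvalues are relatively dense, the spectrum of $\phi$ is a Pisot family, the tiling system is not weakly mixing, and the control points form a Meyer set. We give a short proof, in which the only theorem quoted about self-affine tilings is unique ergodicity. The rigidity of the control point set, which is the hard step, is reduced by a dimension count to an eigenvalue of $\phi$ of largest modulus, where it follows from a single ergodic average.
\end{abstract}


\thanks{2020 {\em Mathematics Subject Classification:} Primary 37B52; Secondary 52C23.
\\ \indent {\em Key words and phrases}: self-affine tiling, Pisot family, weak mixing, Meyer set, address map.}

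\maketitle

\section{Introduction}

\noindent A self-affine tiling $\Tk$ of $\R^d$ comes with an expansion map $\phi$ and with a uniquely ergodic translation action on its orbit closure $\Xt$. Lee and Solomyak \cite{LS} showed that the arithmetic of $\phi$ decides whether this action has eigenfunctions. Suppose that $\phi$ is diagonalizable over $\C$ and that its eigenvalues are algebraic conjugates, each of multiplicity $J$. Their theorem is a dichotomy. If the eigenvalues of $\phi$ form a Pisot family, then the dynamical eigenvalues are relatively dense and the control points of $\Tk$ form a Meyer set. Otherwise the action is weakly mixing and the control points do not form a Meyer set. Self-similar tilings with $d\le 2$, and tilings with a scalar expansion, had been treated in \cite{soltil,sol-eigen}.

The difficulty lies in a rigidity theorem \cite[Th.\,3.1]{LS}, which extends one of Kenyon \cite{Ken}: the control points lie in a $\Z[\phi]$-module with $J$ generators. The proof in \cite{LS} follows Thurston \cite{Thur} and Kenyon and Solomyak \cite{KS}. It extends certain homomorphisms to H\"older maps on $\R^d$ and shows that these are affine along the least expanded eigenspace, using the theorems of Rademacher and Egorov and a density theorem for ellipsoids. It then spreads this property to the other directions, using Jensen's equation and the concluding argument of \cite{KS}. The passage from rigidity to the main theorem relies on the eigenvalue criterion of \cite{sol-eigen} and on the results of \cite{LS08} about Meyer sets.

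The proof given here needs none of these tools. It covers the full theorem, including the Meyer property and tilings with translational periods.

\subsection{Structure of the proof.}
Let $M$ be the group generated by the control points. The map $\phi$ acts on $H=\Hom(M,\C)$ by an integer matrix, and all the eigenspaces $H_\gam$ have the same dimension because the numbers $\gam$ are conjugate. Rigidity says that this dimension is $J$. {\em We may therefore check it on an eigenspace of our choice, and we choose an eigenvalue $\lam$ of $\phi$ of largest modulus.} By unique ergodicity, every $h\in H$ satisfies $h(c)=L(c)+o(\|c\|)$ on the control points, with $L$ linear. If $h\in H_\lam$, then
\[
h(c)=\lam^{-n}h(\phi^n c)=\lam^{-n}L(\phi^n c)+o(1),
\]
so $h$ is itself linear, and $\dim H_\lam=J$. In the Pisot case it follows that every $h\in H$ is the sum of a linear map and a homomorphism that is bounded on the control points. This gives the Meyer property and an explicit formula for eigenfunctions.

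The simplification comes from this reduction to the largest eigenvalue. The other ingredients are known in some form. The closest precedent is the work of Kwapisz \cite{Kw}, who extended the theorem of \cite{KS} to non-diagonalizable maps by averaging a cocycle over the tiling space. The linear map $L$ is a value of the Ruelle--Sullivan map of Kellendonk and Putnam \cite{KP}, and Lagarias and Pleasants \cite[\S7]{LP} proved the estimate $h(c)=L(c)+o(\|c\|)$ for densely repetitive Delone sets. For self-similar tilings, a cohomological counterpart of $\dim H_\lam=J$ is stated in \cite{Sadun}. The arguments of Section~\ref{sec-main} are adaptations of known ones and are credited where they occur. We give them in full to keep the proof self-contained.

\section{Definitions and statement of results}

\noindent Our setting is that of \cite{LS}. We write $B_r(y)$ for the open Euclidean ball, $B_r=B_r(0)$, and $e(t)=e^{2\pi i t}$.

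A {\em tile} $T$ consists of a compact set $\supp T\subset\R^d$, equal to the closure of its interior, and one of finitely many types. Tiles of the same type are translates of each other. A {\em tiling} is a set of tiles with disjoint interiors that cover $\R^d$, and a {\em patch} is a finite set of tiles with disjoint interiors. A tiling has {\em finite local complexity} (FLC) if, up to translation, it contains finitely many patches of diameter below any given bound. It is {\em repetitive} if each of its patches recurs along a relatively dense set of translations.

Let $\phi$ be a linear map of $\R^d$ whose set of complex eigenvalues $\Spec(\phi)$ lies outside the closed unit disc. A {\em substitution} with expansion $\phi$ assigns to each tile $T$ a patch $\om(T)$ with support $\phi(\supp T)$, in such a way that $\om(T+x)=\om(T)+\phi x$. It acts on patches and tilings tile by tile. It is {\em primitive} if, for some $n$, every patch $\om^n(T)$ contains tiles of all types.

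\begin{defi}
A tiling $\Tk$ is {\em self-affine} if it is repetitive, has FLC, and satisfies $\om(\Tk)=\Tk$ for a primitive substitution $\om$.
\end{defi}

Fix such a tiling. Its {\em tiling space} $\Xt$ is the closure of $\{\Tk-y:\,y\in\R^d\}$ in the topology where two tilings are close if they agree on a large ball about the origin after a small translation. This is a compact metric space. Every patch of a tiling in $\Xt$ is a translate of a patch of $\Tk$.

The translation action on $\Xt$ has exactly one invariant Borel probability measure $\mu$; see \cite{soltil,LMS,Robi}. We use this through the uniform ergodic theorem: if $G$ is continuous on $\Xt$ and $B$ is a solid ellipsoid centered at the origin, then
\begin{equation}\label{eq-UE}
\lim_{t\to\infty}\frac{1}{\vol(tB)}\int_{tB}G(\Sk-y)\,dy=\int G\,d\mu
\quad\text{uniformly in }\Sk\in\Xt .
\end{equation}
(Any weak limit of such averages is an invariant measure, so it equals $\mu$.)

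\begin{defi}
A vector $\alpha\in\R^d$ is an {\em eigenvalue} of $(\Xt,\R^d,\mu)$ if some non-zero $f\in L^2(\mu)$ satisfies, for each $y\in\R^d$,
\[
f(\Sk-y)=e(\langle y,\alpha\rangle)f(\Sk)\quad\text{for $\mu$-a.e. }\Sk .
\]
The system is {\em weakly mixing} if $0$ is its only eigenvalue.
\end{defi}

\begin{defi}[\cite{Maud}]
A set of algebraic integers is a {\em Pisot family} if it contains every Galois conjugate $\gam$ of its elements that has $|\gam|\ge1$.
\end{defi}

\begin{defi}[\cite{Thur,Prag}]
For each tile $T$ select a tile $T'\in\om(T)$, so that $(T+x)'=T'+\phi x$. The nested sets $\supp T\supset\phi^{-1}\supp T'\supset\phi^{-2}\supp T''\supset\cdots$ have one common point $c(T)$, the {\em control point} of $T$. Let $\Ck(\Sk)=\{c(T):\,T\in\Sk\}$ and $\Ck=\Ck(\Tk)$.
\end{defi}

A relatively dense set $Y\subset\R^d$ is a {\em Meyer set} if $Y-Y$ is uniformly discrete. The theorem we prove is \cite[Th.\,2.8]{LS} together with \cite[Cor.\,2.13]{LS}.

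\begin{theorem}[Lee and Solomyak]\label{th-main}
Let $\Tk$ be a self-affine tiling of $\R^d$ whose expansion $\phi$ is diagonalizable over $\C$. Assume that the eigenvalues of $\phi$ are algebraic conjugates and have a common multiplicity $J$. Then these conditions are equivalent:
\begin{itemize}
\item[(i)] the eigenvalues of $(\Xt,\R^d,\mu)$ are relatively dense in $\R^d$;
\item[(ii)] $\Spec(\phi)$ is a Pisot family;
\item[(iii)] $(\Xt,\R^d,\mu)$ is not weakly mixing;
\item[(iv)] $\Ck$ is a Meyer set.
\end{itemize}
\end{theorem}

The hypotheses of Theorem~\ref{th-main} are in force from now on.

\section{Preliminaries}

\noindent Fix $R$ larger than the diameter of every tile. For $\Sk\in\Xt$, every open ball of radius $R$ meets $\Ck(\Sk)$, and $\Ck(\Sk)-\Ck(\Sk)\subset\Ck-\Ck$. By FLC, every bounded subset of $\Ck-\Ck$ is finite, and hence so is every bounded subset of $\Ck$. Since $\phi\,c(T)=c(T')$, we have $\phi\,\Ck\subset\Ck$.

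Let $M$ be the subgroup of $\R^d$ generated by $\Ck$. Any two points of $\Ck$ are joined by a chain in $\Ck$ with steps shorter than $3R$. So $M$ is generated by one point of $\Ck$ and the finite set $(\Ck-\Ck)\cap B_{3R}$, and is therefore free abelian of some finite rank $N$. Put
\[
H=\Hom(M,\C),\qquad \Phi h=h\circ\phi,\qquad H_\gam=\ker(\Phi-\gam).
\]
The coordinate functions $u_1,\dots,u_N:M\to\Z$ of a basis of $M$ form a basis of $H$, in which $\Phi$ is an integer matrix.

Let $\Lk$ be the space of $\R$-linear maps $\R^d\to\C$. Because $\Ck$ spans $\R^d$, restriction to $M$ embeds $\Lk$ in $H$. On $\Lk$ the map $\Phi$ acts as the transpose of $\phi$, so
\begin{equation}\label{eq-J}
\dim(\Lk\cap H_\lam)=J\quad\text{for }\lam\in\Spec(\phi).
\end{equation}
In particular the eigenvalues of $\phi$ are algebraic integers. Let $p\in\Z[t]$ be their common minimal polynomial and $\Gamma$ its set of roots. As $\phi$ is diagonalizable, $p(\phi)=0$, and hence $p(\Phi)=0$. Since $p$ is irreducible, it follows that $\Phi$ is diagonalizable and that its characteristic polynomial, which has integer coefficients, is a power $p^K$. Thus
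\begin{equation}\label{eq-K}
H=\bigoplus_{\gam\in\Gamma}H_\gam,\qquad \dim H_\gam=K\quad\text{for all }\gam\in\Gamma .
\end{equation}

Here is the rigidity theorem, in the form that we need. It does not assume the Pisot condition, and it is proved in Section~\ref{sec-rigid}.

\begin{theorem}\label{th-rigid}
We have $K=J$. Consequently $H_\lam\subset\Lk$ for every $\lam\in\Spec(\phi)$.
\end{theorem}

The next lemma says that every $h\in H$ has an average slope. The substitution plays no part in its proof.

\begin{lemma}\label{lem-slope}
For every $h\in H$ there are a smooth function $F:\R^d\to\C$, a constant $A$ and a map $L\in\Lk$ such that
\begin{itemize}
\item[(a)] $|F(y)-h(c)|\le A$ whenever $c\in\Ck$ and $\|y-c\|\le R$;
\item[(b)] $F(y)=L(y)+o(\|y\|)$ as $\|y\|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a smooth function $\psi$ that is positive on $B_R$ and zero elsewhere. For $\Sk\in\Xt$ choose $c_0\in\Ck(\Sk)$ and set
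\[
F_\Sk(y)=\frac{\sum_{c\in\Ck(\Sk)}\psi(y-c)\,h(c-c_0)}{\sum_{c\in\Ck(\Sk)}\psi(y-c)} .
\]
Let $F=F_\Tk+h(c_0)$, with the point $c_0$ chosen for $\Tk$. In the situation of (a), $F(y)-h(c)$ is a weighted mean of values of $h$ on the finite set $(\Ck-\Ck)\cap B_{2R}$. This proves (a).

Changing $c_0$ changes $F_\Sk$ by a constant, so the differential $G(\Sk)=dF_\Sk(0)\in\Lk$ does not depend on $c_0$. It depends only on the tiles of $\Sk$ that meet $B_R$, and $G(\Sk-y)=dF_\Sk(y)$ is continuous in $y$. Hence $G$ is continuous on $\Xt$. Put $L=\int G\,d\mu$, and let $F_t(y)$ be the mean of $F$ over $B_t(y)$. Then $dF_t(y)$ is the mean of $G(\Tk-z)$ over $z\in B_t(y)$. Given $\eps>0$, by \eqref{eq-UE} there is a $t$ such that $\|dF_t-L\|\le\eps$ on all of $\R^d$. Also $|F_t-F|\le t\max\|G\|$. Therefore
\[
|F(y)-F(0)-L(y)|\le\eps\|y\|+2t\max\|G\|\quad\text{for all }y,
\]
which gives (b).
\end{proof}

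\section{Proof of the main theorem (Theorem~\ref{th-main})}\label{sec-main}

\noindent Call $h\in H$ {\em almost linear} if $h-L$ is bounded on $\Ck$ for some $L\in\Lk$. The almost linear elements form a subspace of $H$. We compare conditions (i)--(iv) with a fifth one:
\begin{equation}\tag{AL}
\text{every $h\in H$ is almost linear.}
\end{equation}

The first step is the usual digit expansion argument; compare \cite[Th.\,3.1]{CS}.

\begin{prop}\label{prop-AL}
If $\Spec(\phi)$ is a Pisot family, then {\rm (AL)} holds.
\end{prop}

\begin{proof}
By \eqref{eq-K} it is enough to treat $h\in H_\gam$ with $\gam\in\Gamma$. If $\gam\in\Spec(\phi)$, then $h$ is linear by Theorem~\ref{th-rigid}. Otherwise $|\gam|<1$, and we show that $h$ is bounded on $\Ck$.

Given $c_0\in\Ck$, choose $c_1,c_2,\ldots\in\Ck$ successively with $\|c_{n+1}-\phi^{-1}c_n\|<R$. Since $\sum_k\|\phi^{-k}\|<\infty$, the sequence $(c_n)$ is bounded, so it takes finitely many values. The digits $d_n=c_n-\phi c_{n+1}$ lie in the finite set $D=(\Ck-\Ck)\cap B_{R\|\phi\|}$, and
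\[
h(c_0)=\sum_{k<n}\gam^k h(d_k)+\gam^n h(c_n).
\]
Letting $n\to\infty$ gives $|h(c_0)|\le(1-|\gam|)^{-1}\max_D|h|$.
\end{proof}

Next we construct eigenfunctions. The formula is the one from the proof of the Gottschalk--Hedlund theorem \cite{GH}. Allendes Cerda and Coronel \cite{AC} use that theorem for the same purpose, reproving a result of Kellendonk and Sadun \cite{KeSa}.

\begin{prop}\label{prop-eig}
If {\rm (AL)} holds, then the eigenvalues that have a continuous eigenfunction are relatively dense in $\R^d$.
\end{prop}

\begin{proof}
Let $u:M\to\Z$ be a homomorphism. Taking real parts in (AL), write $u(x)=\langle x,\alpha\rangle+s(x)$, where $\alpha\in\R^d$ and $s:M\to\R$ is a homomorphism that is bounded on $\Ck$. Then $\sigma=\sup s(\Ck-\Ck)$ is finite. For $\Sk\in\Xt$ and $c\in\Ck(\Sk)$ define
\[
b(\Sk,c)=\sup_{c'\in\Ck(\Sk)}s(c'-c)\in[0,\sigma],\qquad
f(\Sk)=e\bigl(b(\Sk,c)-\langle c,\alpha\rangle\bigr).
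\]
Replacing $c$ by another point $\tilde c\in\Ck(\Sk)$ changes $b(\Sk,c)-\langle c,\alpha\rangle$ by
\[
s(c-\tilde c)+\langle c-\tilde c,\alpha\rangle=u(c-\tilde c)\in\Z ,
\]
so $f$ is well defined. Since $b(\Sk-y,c-y)=b(\Sk,c)$, we have $f(\Sk-y)=e(\langle y,\alpha\rangle)f(\Sk)$.

To see that $f$ is continuous, fix $\eps>0$ and take tiles $T_1,T_2\in\Tk$ whose control points satisfy $s(c_1-c_2)>\sigma-\eps$. Suppose that $\Sk$ contains $T_1+y$ and $T_2+y$. For every $c'\in\Ck(\Sk)$,
\[
s(c'-c_1-y)=s(c'-c_2-y)-s(c_1-c_2)<\eps ,
\]
so $f(\Sk)$ is within $2\pi\eps$ of $e(-\langle c_1+y,\alpha\rangle)$. By repetitivity every $\Sk\in\Xt$ contains such a pair of tiles, and all nearby tilings contain one with a nearby $y$. So the oscillation of $f$ at each point is at most $4\pi\eps$, and $f$ is a continuous eigenfunction for $\alpha$.

Let $\alpha_1,\dots,\alpha_N$ be the eigenvalues obtained in this way from $u_1,\dots,u_N$. For any $\beta\in\R^d$ there are real numbers $t_i$ with $\langle\cdot,\beta\rangle=\sum t_iu_i$ on $M$. Then $\langle\cdot,\beta-\sum t_i\alpha_i\rangle$ is bounded on the relatively dense set $\Ck$, which forces $\beta=\sum t_i\alpha_i$. Thus the $\alpha_i$ span $\R^d$. Their integer combinations are relatively dense, and products of integer powers of the functions $f$ are eigenfunctions for them.
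\end{proof}

The converse direction is due to Solomyak \cite[Th.\,4.3]{soltil} and Robinson \cite{Robi}. The second half of the proof is the classical argument of Pisot and Vijayaraghavan \cite{Vij}.

\begin{lemma}\label{lem-Pisot}
If $(\Xt,\R^d,\mu)$ has an eigenvalue $\alpha\ne0$, then $\Spec(\phi)$ is a Pisot family.
\end{lemma}

\begin{proof}
Let $f$ be an eigenfunction for $\alpha$. By ergodicity we may assume $|f|=1$. Fix $T\in\Tk$. By repetitivity there is an $x$ with $T+x\in\Tk$ and $\langle x,\alpha\rangle\neq0$. Put $a_n=\langle\phi^nx,\alpha\rangle$. We first show that $e(a_n)\to1$.

The set $Z=\{z:\ T+z\in\Tk,\ T+x+z\in\Tk\}$ is relatively dense. Choose a ball $B_{2r}(w)\subset\supp T$ and let $U=Z+B_r(w)$, so that
\[
\delta:=\liminf_{t\to\infty}\vol(U\cap B_t)/\vol(B_t)>0 .
\]
Let $E_n$ be the closure of $\{\Tk-\phi^ny:\,y\in U\}$. By \eqref{eq-UE} with $B=\phi^nB_1$, every continuous function that dominates the indicator of $E_n$ has integral at least $\delta$. Hence $\mu(E_n)\ge\delta$.

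If $z\in Z$ and $y\in z+B_r(w)$, then both $\Tk-\phi^ny$ and $\Tk-\phi^ny-\phi^nx$ contain the patch $\om^n(T+z)-\phi^ny$. This patch covers $\phi^nB_r$, which contains any given ball when $n$ is large. So for every continuous $g$ on $\Xt$, uniform continuity gives $g(\Sk-\phi^nx)-g(\Sk)\to0$ uniformly for $\Sk\in E_n$. Therefore
\[
\delta\,|e(a_n)-1|\le\int_{E_n}|f(\Sk-\phi^nx)-f(\Sk)|\,d\mu(\Sk)\le2\|f-g\|_{L^1}+o(1).
\]
Continuous functions are dense in $L^1(\mu)$, so $e(a_n)\to1$.

Now choose integers $k_n$ with $a_n-k_n\to0$, and let $S$ be the shift on sequences. Since $p(\phi)=0$, we have $p(S)a=0$. So the integer sequence $p(S)k$ tends to zero, and hence vanishes eventually. Thus
\[
a_n=\sum_{\gam\in\Gamma}P_\gam\gam^n\quad(n\ge0),\qquad
k_n=\sum_{\gam\in\Gamma}Q_\gam\gam^n\quad(n\text{ large}),
\]
where $P_\gam=0$ for $\gam\notin\Spec(\phi)$. The $Q_\gam$ form the unique solution of a Vandermonde system with integer right-hand side, so the Galois group of $p$ permutes them as it permutes the roots. They are therefore all zero or all non-zero. Applying the polynomial $p(t)/(t-\gam)$, evaluated at $S$, to $a-k$ gives $(P_\gam-Q_\gam)p'(\gam)\gam^n\to0$. Hence $P_\gam=Q_\gam$ whenever $|\gam|\ge1$.

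Since $a_0\ne0$, some $\lam\in\Spec(\phi)$ has $Q_\lam=P_\lam\ne0$, so no $Q_\gam$ vanishes. Every $\gam\in\Gamma$ with $|\gam|\ge1$ then has $P_\gam\ne0$, and so belongs to $\Spec(\phi)$.
\end{proof}

The last lemma is needed only for condition (iv). It is a case of the characterization of Meyer sets due to Meyer and Lagarias \cite[Th.\,3.1]{Lag}.

\begin{lemma}\label{lem-Meyer}
Condition {\rm (AL)} holds if and only if $\Ck$ is a Meyer set.
\end{lemma}

\begin{proof}
Assume (AL). Then $u_1,\dots,u_N$ are bounded on $\bigl((\Ck-\Ck)-(\Ck-\Ck)\bigr)\cap B_1$. This set is therefore finite, so $\Ck-\Ck$ is uniformly discrete.

Conversely, let $\Ck$ be Meyer, and let $m$ bound the number of points of $\Ck-\Ck$ in a ball of radius $2R$. Given $h\in H$, take $F$, $A$, $L$ from Lemma~\ref{lem-slope}, and fix $v\in\R^d$. By (a), each value of $y\mapsto F(y+v)-F(y)$ is within $2A$ of $h(z)$ for some $z\in(\Ck-\Ck)\cap B_{2R}(v)$. The range of this function is connected and is covered by $m$ discs of radius $2A$, so its diameter is at most $4Am$. Summing over $y=0,v,\dots,(n-1)v$, we get
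\[
\bigl|F(nv)-F(0)-n\bigl(F(v)-F(0)\bigr)\bigr|\le4Amn .
\]
Divide by $n$ and use (b) to obtain $|L(v)-F(v)+F(0)|\le4Am$. As $v$ was arbitrary, (a) shows that $h-L$ is bounded on $\Ck$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Propositions~\ref{prop-AL} and~\ref{prop-eig} give (ii) $\Rightarrow$ (AL) $\Rightarrow$ (i). The implication (i) $\Rightarrow$ (iii) is trivial, and (iii) $\Rightarrow$ (ii) is Lemma~\ref{lem-Pisot}. Finally, (AL) $\Leftrightarrow$ (iv) is Lemma~\ref{lem-Meyer}.
\end{proof}

\section{Rigidity of the control point set (proof of Theorem~\ref{th-rigid})}\label{sec-rigid}

\begin{proof}[Proof of Theorem~\ref{th-rigid}]
Let $\lam$ be an eigenvalue of $\phi$ of largest modulus, and let $h\in H_\lam$. By Lemma~\ref{lem-slope} there is an $L\in\Lk$ with $h(c)=L(c)+o(\|c\|)$ as $c\to\infty$ in $\Ck$. Fix $c\in\Ck$. Then $\phi^nc\in\Ck$, and $\|\phi^nc\|=O(|\lam|^n)$ because $\phi$ is diagonalizable. Since $|\lam|>1$, it follows that
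\[
h(c)=\lam^{-n}h(\phi^nc)=\lam^{-n}L(\phi^nc)+o(1)\qquad(n\to\infty).
\]
So the linear maps $\lam^{-n}L\circ\phi^n$ converge to $h$ at every point of $\Ck$. As $\Ck$ spans $\R^d$, they converge in $\Lk$. Their limit agrees with $h$ on $\Ck$, and hence on $M$. Thus $H_\lam\subset\Lk$, and comparing \eqref{eq-J} with \eqref{eq-K} gives $K=J$.

For any other $\lam'\in\Spec(\phi)$, the same two equations now show that $H_{\lam'}$ and its subspace $\Lk\cap H_{\lam'}$ both have dimension $J$. Hence $H_{\lam'}\subset\Lk$.
\end{proof}

\begin{remark}
1. Theorem~\ref{th-rigid} recovers rigidity in the form given in \cite{LS}. The rational span of $M$ is a vector space over the field $\Q[\phi]\cong\Q[t]/(p)$, of dimension $N/\deg p=K=J$. Dividing a basis by a suitable integer, we get vectors $y_1,\dots,y_J$ with
\[
\Ck\subset\Z[\phi]y_1+\dots+\Z[\phi]y_J .
\]
The minimal polynomial of $\phi$ over $\R$ has degree $d/J$. So the $d$ vectors $\phi^ky_j$, with $0\le k<d/J$ and $1\le j\le J$, span $\R^d$ and form a basis.

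2. The equality of the multiplicities is used only in the last paragraph of the proof of Theorem~\ref{th-rigid}. By \cite[Ex.\,2.10]{LS}, it cannot be omitted from Theorem~\ref{th-main}.
\end{remark}

\end{document}
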